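# The nonstandard functional law of the iterated logarithm for compound empirical processes without moment conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maumy and Varron found the almost sure limit set of the local compound empirical process for bandwidths $h_n\sim c\log\log n/n$, assuming that the marks have all exponential moments. We find the set of limit points for an arbitrary limiting law of the marks, and the frequency with which each point is approached. We prove their conjecture that the law holds in the weak-star topology when the Laplace transform is finite only near the origin. We also give necessary and sufficient moment conditions for compactness in both topologies. Finally, we show that the process approaches its limit set in the *uniform* norm even when uniform compactness fails. For real marks this needs no moments at all.

## 1. Setting and previous results

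Let $(Y_i,Z_i)$ be i.i.d. copies of $(Y,Z)\in\mathbb R^k\times\mathbb R^d$, and fix $z\in\mathbb R^d$. Write $|\cdot|$ for the Euclidean norm, $\lambda$ for Lebesgue measure and $S=[0,1)^d$. A *cube* is a set $u+\rho S$ with $\rho>0$. We make three assumptions.

**(H)** $h_n>0$ and $nh_n/\log\log n\to c\in(0,\infty)$.

**(A1)** There are $f>0$ and a probability law $Q$ on $\mathbb R^k$ with the following property. For each cube $C$, as $h\to0$, we have $h^{-1}P(Z\in z+h^{1/d}C)\to f\lambda(C)$, and the conditional law $Q_{h,C}$ of $Y$ given this event converges weakly to $Q$.

Put
$$L(t)=\int e^{\langle t,y\rangle}dQ,\qquad D=\{L<\infty\},\qquad \tau=\sup\Big\{t\ge0:\int e^{t|y|}dQ<\infty\Big\}.$$

**(A2)** $\int e^{\langle t,y\rangle}dQ_{h,C}\to L(t)$ for each cube $C$ and each $t$ in the relative interior $\operatorname{ri}D$.

Condition (A2) is a continuity condition and places no restriction on $Q$. It is vacuous when $D=\{0\}$. For example, consider the following model.

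**(M)** $Y=r(Z)+\varsigma(Z)\zeta$, where $\zeta$ is independent of $Z$ and has an arbitrary law. The map $r$ and the scalar function $\varsigma$ are continuous at $z$, with $\varsigma(z)=1$, and $Z$ has a density that is continuous and positive at $z$.

This model satisfies (A1) and (A2), because a Laplace transform is continuous on $\operatorname{ri}D$, which is open in the linear span of $D$.

Set $a_n=nh_nf$, $\gamma=cf$ and $U_{in}=(Z_i-z)/h_n^{1/d}$, so that $a_n\sim\gamma\log\log n$. We study
$$\mu_n=\frac1{a_n}\sum_{i\le n}1_S(U_{in})\,Y_i\,\delta_{U_{in}},\qquad \Delta_n(s)=\mu_n([0,s)),\quad s\in\bar S .$$

Let $\mathcal M$ be the space of finite $\mathbb R^k$-valued measures on $\bar S$. Put $g_\mu(s)=\mu([0,s))$ and $\|\mu\|=\|g_\mu\|=\sup_s|g_\mu(s)|$. Let $d_{BL}$ be the bounded-Lipschitz distance on $\mathcal M$. It is separable, and it metrizes the weak-star topology on sets that are bounded in total variation.

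With $\Lambda=L-1$, define
$$\mathfrak h(x)=\sup_t\{\langle t,x\rangle-\Lambda(t)\},\qquad \sigma(x)=\sup_{t\in D}\langle t,x\rangle .$$
For $\mu\in\mathcal M$ with Lebesgue decomposition $\dot\mu\,\lambda+\mu^s$, define
$$I(\mu)=\int_S\mathfrak h(\dot\mu)\,d\lambda+\int_{\bar S}\sigma\Big(\frac{d\mu^s}{d|\mu^s|}\Big)d|\mu^s| ,$$
$$K=\{\mu: I(\mu)\le1/\gamma\},\qquad \Gamma=\{g_\mu:\mu\in K,\ \mu\ll\lambda\}.$$
The notation $x_n\leadsto A$ means that $(x_n)$ is relatively compact with set of limit points $A$.

**Previous results.** Deheuvels and Mason [4, 5] treated $Y\equiv1$. The best result I know for general marks is the following.

> **Maumy and Varron [7, Theorem 1].** Suppose that the conditional Laplace transforms of $Y$ and of its norm converge to everywhere finite limits, that the first part of (A1) and (H) hold, and that $h_n\downarrow0$ and $nh_n\uparrow\infty$. Then $\Delta_n\leadsto\Gamma$ almost surely in the uniform norm.

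By the continuity theorem for Laplace transforms, these hypotheses imply (A1), (A2) and $\tau=\infty$. In [7, Remark 1.2] the authors suggest that the uniform law fails otherwise. They conjecture that the weak-star topology is the right one when the Laplace transform of $Y$ given $Z=z$ is finite only near $0$. I know of no later work settling either point.

Functionals of the form $I$ are familiar from large deviations for random walks and Lévy processes [2, 6, 9, 12], and from functional Erdős–Rényi laws [3, 10]. When only some exponential moments exist, the global upper bounds there use weak or Skorokhod-type topologies. The principle that *local* large deviation estimates need no moments goes back to Bahadur and Zabell [1]. None of these results is used below.

## 2. Results

Assume (H), (A1) and (A2), with the conventions $1/0=\infty$ and $1/\infty=0$. Some statements also use:

**(Z)** Each coordinate of $Z$ has an atomless law.

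Write $\omega(g,\delta)=\sup\{|g(s)-g(s')|:\max_l|s_l-s'_l|\le\delta\}$.

**Theorem 1 (arbitrary $Q$).** Almost surely, the following hold.

**(a)** The set of $d_{BL}$-limit points of $(\mu_n)$ in $\mathcal M$ is $K$.

**(b)** The set of continuous uniform limit points of $(\Delta_n)$ is the uniform closure $\overline\Gamma$. Under (Z) there are no other uniform limit points.

**(c)** $\displaystyle\lim_{\delta\downarrow0}\limsup_n\omega(\Delta_n,\delta)=\frac1{\gamma\tau}$.

**(d)** Put $V_N(\mu,\epsilon)=\sum_{n\le N}n^{-1}1\{d_{BL}(\mu_n,\mu)<\epsilon\}$. For all $\mu\in\mathcal M$,
$$\lim_{\epsilon\downarrow0}\limsup_{N\to\infty}\frac{\log(1+V_N(\mu,\epsilon))}{\log\log N}=(1-\gamma I(\mu))^+ ,$$
and the same holds with $\liminf$ in place of $\limsup$.

**Theorem 2 (attraction and compactness).** Almost surely, the following hold.

**(a)** If $\tau>0$, or if $k=1$ and $Q$ is arbitrary, then $\inf_{\kappa\in K}\|\Delta_n-g_\kappa\|\to0$.

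**(b)** $(\mu_n)$ is weak-star relatively compact if and only if $\tau>0$. In that case $\mu_n\leadsto K$.

**(c)** $(\Delta_n)$ is uniformly relatively compact if and only if $\tau=\infty$. In that case $\Delta_n\leadsto\Gamma$.

**(d)** Under (Z),
$$\limsup_n\inf_{g\in\Gamma}\|\Delta_n-g\|\le\frac1{2\gamma\tau},$$
with equality in model (M).

The case $\tau=\infty$ of Theorem 2(c) is the theorem of [7], without its monotonicity assumptions. Theorem 2(b) proves the conjecture of [7] and its converse. To my knowledge, all statements for $\tau<\infty$ are new, as is Theorem 1(d). Section 8 shows that neither (A2) nor the hypothesis of Theorem 2(a) can be dropped.

**Examples.** If $Q$ is standard exponential, $K$ is the Hellinger ball of positive measures with $\int_S(\sqrt{\dot\mu}-1)^2d\lambda+\mu^s(\bar S)\le1/\gamma$. If $Q$ is a Student law, every continuous function vanishing on the faces $\{s_l=0\}$ is a uniform limit point of $(\Delta_n)$.

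Maumy and Varron also deduce that the Nadaraya–Watson estimator is not strongly consistent. We obtain its exact limit set.

**Corollary 3.** Let $W\ge0$ be continuous on $\bar S$, with $\max W=1$ and $\gamma\lambda\{W>0\}>1$. Put
$$r_n=\frac{\sum_{i\le n}(W1_S)(U_{in})Y_i}{\sum_{i\le n}(W1_S)(U_{in})}.$$
Almost surely $r_n$ is eventually defined, and its set of limit points in $\mathbb R^k$ is $\{\Psi\le1/\gamma\}$, where
$$\Psi(x)=\sup_t\int_S\big(1-e^{-W(u)\langle t,x\rangle}L(W(u)t)\big)du .$$

For $W\equiv1$ and $Q=N(r(z),1)$, this is the interval with endpoints $r(z)\pm\sqrt{2\log(\gamma/(\gamma-1))}$. When $\tau=\infty$, the function $f\Psi$ is the large deviation rate found in [8].

## 3. Probabilistic estimates

Fix $\mathcal T=\{t_0,t_1,\dots\}$, where $t_0=0$ and $(t_j)_{j\ge1}$ is a dense sequence in $\operatorname{ri}D$. The supremum defining the conjugate of a proper convex function can be restricted to any dense subset of the relative interior of its domain. Hence $\mathfrak h$ and $\sigma$ are suprema over $\mathcal T$. Both are nonnegative, and
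$$\mathfrak h(x+y)\le\mathfrak h(x)+\sigma(y).\tag{1}$$

Put $D_0=\operatorname{ri}D\cup\{0\}$. A *gauge* is a function $G(y)=A\sum_{t\in F}e^{\langle t,y\rangle}$, where $A\ge1$ and $F$ is finite with $0\in F\subset D_0$. Gauges are at least $1$ and are $Q$-integrable.

If a set $E$ lies in a polytope with vertices in $D_0$, then $\sup_{t\in E}e^{\langle t,y\rangle}$ is bounded by a gauge. This applies to every compact $E\subset\operatorname{int}D$. Consequently $\tau=\operatorname{dist}(0,D^c)$, and $e^{t|y|}$ is bounded by a gauge when $0\le t<\tau$.

Define
$$\xi_n=a_n^{-1}\sum_{i\le n}1_S(U_{in})\delta_{(U_{in},Y_i)},\qquad m=\lambda\otimes Q,$$
and let $m_h$ be $(fh)^{-1}$ times the law of $((Z-z)/h^{1/d},Y)$.

Let $B$ be a cube and $G$ a gauge. Subdividing $B$ into small cubes and using (A1) shows that the restrictions of $m_h$ to $B\times\mathbb R^k$ converge weakly to that of $m$. The restrictions of $Gm_h$ therefore converge vaguely to that of $Gm$. Their masses converge by (A2), so this convergence is also weak. The portmanteau theorem gives
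$$\limsup_{h\to0}\int\psi\,dm_h\le\int\psi\,dm\tag{2}$$
whenever $|\psi(u,y)|\le G(y)$, $\psi$ vanishes for $u$ outside a bounded set, and $\psi$ is upper semicontinuous or $m$-a.e. continuous.

Call a real Borel function $\phi$ *admissible* if it is $m$-a.e. continuous, vanishes off $S\times\mathbb R^k$, and $e^\phi$ is bounded by a gauge. Put $\Phi(\phi)=\int(e^\phi-1)\,dm$.

**Lemma 4.** If $\phi$ is admissible and $x>0$, then
$$P\big(\xi_n(\phi)>\Phi(\phi)+x\big)\le(\log n)^{-\gamma x+o(1)}.\tag{3}$$
Moreover, almost surely,
$$\limsup_n\xi_n(\phi)\le\Phi(\phi)+1/\gamma.\tag{4}$$

*Proof.* By (2),
$$Ee^{a_n\xi_n(\phi)}=\Big(1+fh_n\int(e^\phi-1)\,dm_{h_n}\Big)^n\le e^{a_n(\Phi(\phi)+o(1))}.$$
Markov's inequality gives (3).

For (4), let $e^\phi\le G$ and fix $0<\delta<1/4$. Let $\phi^\delta$ be the upper semicontinuous envelope of $\sup_{|\rho-1|\le2\delta}\phi(\rho u,y)$. It vanishes for $u\notin[0,2]^d$ and satisfies $e^{\phi^\delta}\le G$. As $\delta\downarrow0$, it tends to $\phi$ at each continuity point of $\phi$.

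Put $n_j=\lceil(1+\delta)^j\rceil$. For large $j$ and $n_j\le n\le n_{j+1}$, (H) gives $U_{in}=\rho\,U_{in_j}$ with $|\rho-1|\le2\delta$. Therefore
$$a_n\xi_n(\phi)\le\Sigma_j:=\sum_{i\le n_j}\phi^\delta(U_{in_j},Y_i)+\sum_{n_j<i\le n_{j+1}}(\phi^\delta)^+(U_{in_j},Y_i).$$
By independence and (2), $\log Ee^{\Sigma_j}\le a_{n_j}(B_\delta+o(1))$, where
$$B_\delta=\Phi(\phi^\delta)+\delta2^d\int G\,dQ .$$
Since $a_{n_j}\sim\gamma\log j$,
$$P\big(\Sigma_j>a_{n_j}(B_\delta+(1+\delta)/\gamma)\big)\le j^{-1-\delta+o(1)}.$$
Also $a_n/a_{n_j}\to1$ uniformly over the block. Borel–Cantelli gives $\limsup\xi_n(\phi)\le B_\delta+(1+\delta)/\gamma$. Finally, $B_\delta\to\Phi(\phi)$ by dominated convergence. ∎

A *cell* is a set $C\times B$, where $C\subset S$ is a dyadic cube and $B$ is a bounded Borel set with $Q(\partial B)=0$. Let $\mathcal W$ be the convex cone generated by the indicators of cells. Each $w\in\mathcal W$ can be written using finitely many disjoint cells of arbitrarily small diameter. Put
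$$\mathcal H(w)=\int_{S\times\mathbb R^k}(w\log w-w+1)\,dm .$$

**Lemma 5.** Let $w\in\mathcal W$ vanish off $X=\bar S\times\{|y|\le M\}$, and suppose $\mathcal H(w)<1/\gamma$. Let $O$ be a weak neighbourhood of $wm$ among the finite positive measures carried by $X$. Then almost surely
$$\sum_{n\le N}n^{-1}1\{\xi_n\in O\}\ge(\log N)^{1-\gamma\mathcal H(w)-o(1)}.$$

*Proof.* Write $w=\sum_Rw_R1_R$ with disjoint cells, and discard those with $w_Rm(R)=0$. Continuous functions on $X$ are uniformly continuous. So we may take the cells small enough that $O$ contains every positive measure carried by them whose cell masses are sufficiently close to $w_Rm(R)$.

Put $l_n=n/\log^3n$. Almost surely, for large $n$, no $i\le l_n$ has $U_{in}\in S$. Indeed, for large $j$ and $2^j\le n<2^{j+1}$, all the windows $z+h_n^{1/d}S$ lie in $z+(2h_{2^j})^{1/d}S$. The probability of a violation in this block is therefore $O(j^{-3}\log j)$, which is summable.

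Let $E_n$ be the following event, which concerns only the $n_*\sim n$ indices $l_n<i\le n$. Exactly $N_R=\lfloor a_nw_Rm(R)\rfloor$ of the points $(U_{in},Y_i)$ lie in each cell $R$, and none lies elsewhere in $S\times\mathbb R^k$. Almost surely, for large $n$, $E_n$ implies $\xi_n\in O$.

Let $p_R\sim fh_nm(R)$ and $p\sim fh_n$ be the probabilities that one point lies in $R$ and in $S\times\mathbb R^k$ respectively. Put $N_*=\sum_RN_R=O(a_n)$. Stirling's formula gives
$$P(E_n)=\frac{n_*!}{(n_*-N_*)!}(1-p)^{n_*-N_*}\prod_R\frac{p_R^{N_R}}{N_R!}=e^{-a_n(\mathcal H(w)+o(1))}.$$
Hence $V_N=\sum_{3\le n\le N}n^{-1}1_{E_n}$ has mean $(\log N)^{1-\gamma\mathcal H(w)+o(1)}$.

The events $E_{n'}$ and $E_n$ are independent when $n'\le l_n$. Thus
$$\operatorname{Var}V_N\le2\sum_{3\le n\le N}\frac{P(E_n)}n\sum_{l_n<n'\le n}\frac1{n'}=O(\log\log N)\,EV_N .$$
Along $N_j=\lceil\exp(e^j)\rceil$, Chebyshev's inequality and Borel–Cantelli give $V_{N_j}\ge\frac12EV_{N_j}$ eventually. The lemma follows because $V_N$ is nondecreasing and $\log\log N_{j+1}\sim\log\log N_j$. ∎

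## 4. Two duality lemmas

**Lemma 6.** Let $\psi:\bar S\times\mathbb R^k\to\mathbb R^l$ be continuous, and let $F^*$ be the convex conjugate of
$$F(t)=\int_{S\times\mathbb R^k}(e^{\langle t,\psi\rangle}-1)\,dm .$$
Then $\inf F^*=0$. If $F^*(x)<\infty$, there are $w_j\in\mathcal W$ with $\int\psi w_j\,dm\to x$ and $\mathcal H(w_j)\to F^*(x)$. If $\psi$ depends only on $y$, the $w_j$ can be chosen to depend only on $y$ on $S\times\mathbb R^k$.

*Proof.* The function $J(x)=\inf\{\mathcal H(w):w\in\mathcal W,\ \int\psi w\,dm=x\}$ is proper, convex and nonnegative. The inequality $ws-(w\log w-w+1)\le e^s-1$ gives $J^*\le F$.

Conversely, take $M$ with $Q(|y|=M)=0$. Approximate $e^{\langle t,\psi\rangle}$ uniformly on $S\times\{|y|\le M\}$ by members of $\mathcal W$ vanishing off this set. This gives
$$J^*(t)\ge\int_{S\times\{|y|\le M\}}e^{\langle t,\psi\rangle}dm-1 .$$
Letting $M\to\infty$ yields $J^*=F$. By the Fenchel–Moreau theorem, $F^*$ is the lower semicontinuous hull of $J$, which provides the $w_j$. Also $\inf F^*=\inf J=-F(0)=0$. For the last assertion, run the same argument in the subcone of functions of $y$. ∎

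Taking $\psi=y$ shows that $\inf\mathfrak h=0$. Fix $x_0$ with $\mathfrak h(x_0)\le1/(2\gamma)$.

Let $P_j=\operatorname{conv}\{t_0,\dots,t_j\}$. By dominated convergence, $\Lambda$ is continuous on $P_j$. For a Borel map $\theta:\bar S\to P_j$, put
$$I_\theta(\mu)=\int\langle\theta,d\mu\rangle-\int_S\Lambda(\theta)\,d\lambda .$$
Let $\mu^{(p)}$ be the measure with constant density $\mu(C)/\lambda(C)$ on each dyadic cube $C$ of side $2^{-p}$. Here points on the upper faces of $\bar S$ are assigned to adjacent cubes.

The next formula is of a type due to Rockafellar [11]. We prove it because $D$ may have empty interior.

**Lemma 7.** There is a countable family $\Theta$ of Lipschitz maps, each with values in some $P_j$, such that $I=\sup_{\theta\in\Theta}I_\theta$. In particular, $I$ is convex. Moreover, $I(\mu^{(p)})\le I(\mu)$.

*Proof.* The definitions give $I_\theta\le I$ for every Borel $\theta$. The supremum of $I_\theta(\mu)$ over $\mathcal T$-valued maps that are constant on the cubes is $I(\mu^{(p)})$. This proves the last claim.

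For each $j$, put into $\Theta$ a countable uniformly dense set of Lipschitz maps $\bar S\to P_j$. Given $\mu$, let $A$ be a $\lambda$-null Borel set carrying $\mu^s$. Choose a Borel map $\theta_j:\bar S\to\{t_0,\dots,t_j\}$ that maximizes $\langle t,\dot\mu\rangle-\Lambda(t)$ off $A$, and $\langle t,d\mu^s/d|\mu^s|\rangle$ on $A$. By monotone convergence, $I_{\theta_j}(\mu)\uparrow I(\mu)$.

Approximate $\theta_j$ in $L^1(\lambda+|\mu|)$ by Lipschitz maps, and project these onto $P_j$. This shows that $\theta_j$ is an a.e. limit of $P_j$-valued members of $\Theta$. Dominated convergence finishes the proof. ∎

## 5. Proof of Theorem 1

**Lower bounds in (a), (b) and (d).** Consider the map $\xi\mapsto\int y\,\xi(\cdot,dy)$, which sends $\xi_n$ to $\mu_n$. On positive measures carried by a compact $X$, it is continuous from the weak topology to $d_{BL}$. It is also continuous at each $wm$ for the uniform norm. To see this, split each coordinate of $y$ into positive and negative parts. Then apply Pólya's theorem: weak convergence of positive measures to an absolutely continuous limit implies uniform convergence of the distribution functions.

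Let $I(\mu)<1/\gamma$. We have $\mu^{(p)}\to\mu$ in $d_{BL}$, and in total variation if $\mu\ll\lambda$. On each cube $C$, apply Lemma 6 with $\psi=y$ and $x=\mu(C)/\lambda(C)$. For any $\eta>0$, this gives
$$w=\sum_C1_C(u)w_C(y)\in\mathcal W,\qquad \mathcal H(w)\le I(\mu)+\eta,$$
such that the image of $wm$ is within $\eta$ of $\mu^{(p)}$ in total variation. By Lemma 5, for each $\epsilon>0$, almost surely
$$V_N(\mu,\epsilon)\ge(\log N)^{1-\gamma I(\mu)-o(1)}.\tag{5}$$
If $\mu\ll\lambda$, the same holds with the uniform norm in place of $d_{BL}$.

The exceptional null set can be chosen independently of $\mu$ and $\epsilon$. In each ball of a countable base, apply (5) to a sequence along which $I$ tends to its infimum over that ball. This also works for absolutely continuous measures under the uniform norm, which form a separable space.

This proves the lower bound in (d). Mixing any $\mu\in K$ with a small proportion of $x_0\lambda$ makes $I<1/\gamma$, and sets of limit points are closed. Hence all elements of $K$ and of $\overline\Gamma$ are limit points in the respective topologies.

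**Upper bounds in (a) and (d).** For $\theta\in\Theta$, the function $\phi=1_S(u)\langle\theta(u),y\rangle$ is admissible, and $I_\theta(\mu_n)=\xi_n(\phi)-\Phi(\phi)$. Each $I_\theta$ is $d_{BL}$-continuous. By (4) and Lemma 7, every limit point lies in $K$.

For $\theta\in\Theta$ and rational $x>0$, (3) bounds the mean of
$$1+\sum_{n\le N}n^{-1}1\{I_\theta(\mu_n)>x\}$$
by $(\log N)^{(1-\gamma x)^++o(1)}$. Markov's inequality and Borel–Cantelli along $N_j=\lceil\exp(e^j)\rceil$ give the same bound almost surely.

If $I(\mu)>x$, then some $I_\theta$ exceeds $x$ on a ball around $\mu$. Letting $x\uparrow I(\mu)$ proves (d). When $I(\mu)=0$, use instead $V_N\le1+\log N$.

**Upper bound in (b).** Let $\Delta_n\to g$ uniformly along a subsequence, with $g$ continuous. Then $\mu_n(C)$ tends to the rectangular increment $g(C)$. Apply (4) to the countably many functions $\sum_C1_C(u)\langle t_C,y\rangle$ with $t_C\in\mathcal T$. For every dyadic partition, this gives
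$$\sum_C\lambda(C)\,\mathfrak h\big(g(C)/\lambda(C)\big)\le1/\gamma .$$
Thus the multilinear dyadic interpolants of $g$ lie in $\Gamma$. They converge uniformly to $g$, so $g\in\overline\Gamma$.

Now assume (Z), and let $g$ be any uniform subsequential limit. Almost surely $U_{in}$ and $U_{i'n'}$ differ in every coordinate whenever $i\ne i'$. Taking increments over shrinking cubes gives
$$|\mu\{u\}|\le2^d\|\mu\|\qquad(u\in S,\ \mu\in\mathcal M).\tag{6}$$
For a fixed atom $u=U_{in}$, we have $|\mu_{n'}\{u\}|\le|Y_i|/a_{n'}\to0$. Apply (6) to $\mu_n-\mu_{n'}$ and let $n'\to\infty$ along the subsequence. It follows that each atom of $\mu_n$ has size at most $2^d\|\Delta_n-g\|$.

For $s'$ close enough to $s$, the set $[0,s)\triangle[0,s')$ contains only atoms of $\mu_n$ that share a coordinate with $s$. There are at most $d$ of these. Therefore
$$\limsup_{s'\to s}|g(s')-g(s)|\le(d2^d+2)\|\Delta_n-g\|\to0,$$
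and $g$ is continuous.

**Proof of (c).** Let $0<t<\tau$, and let $A\subset S$ be a finite union of boxes. Applying (4) to $t|y|1_A(u)$ gives
$$\limsup_n|\mu_n|(A)\le\frac1t\Big(\frac1\gamma+\lambda(A)\int e^{t|y|}dQ\Big).\tag{7}$$
If $\max_l|s_l-s_l'|\le\delta$, then $[0,s)\triangle[0,s')$ lies in one of the finitely many sets
$$\bigcup_{l\le d}\{u\in S:j_l\delta\le u_l<(j_l+2)\delta\},\qquad j_l\in\{0,\dots,\lfloor1/\delta\rfloor\}.$$
Each has volume at most $2d\delta$. Letting $\delta\downarrow0$ and then $t\uparrow\tau$ proves the upper bound, which is trivial when $\tau=0$.

For the lower bound, suppose $\tau<\infty$. The convex set $D$ has a boundary point of norm $\tau$. A supporting hyperplane there gives a unit vector $v$ with $\sigma(v)\le\tau$. Given $0<x<1/(\gamma\tau)$, choose $x_1$ with $\mathfrak h(x_1)\le1/\gamma-x\tau$. By (1), for $0<\delta\le1$ the density
$$x_1+x\,\delta^{-d}\,v\,1_{\delta S}\tag{8}$$
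defines an element $g\in\Gamma$, and $\omega(g,\delta)\ge x-\delta^d|x_1|$. Since $g$ is a uniform limit point of $(\Delta_n)$, the lower bound follows. ∎

## 6. Proof of Theorem 2

### Part (a)

We smooth the small marks and keep each large mark as an atom at its exact location. One exponential inequality then bounds the sum of the two costs.

**Step 1: reducing the cost slightly.** We claim that there is $C_0$ with the following property. If $0<\eta\le1$ and $I(\kappa)\le1/\gamma+\eta$, then $\|\kappa-\kappa'\|_{TV}\le C_0\eta$ for some $\kappa'\in K$.

Put $\pi=\kappa-x_0\lambda$ and $\vartheta=\eta/(\eta+1/(2\gamma))\le2\gamma\eta$. By convexity, $\kappa-\vartheta\pi\in K$.

If $\tau>0$, fix $0<t<\tau$. The inequalities $\mathfrak h(x)\ge t|x|-\int e^{t|y|}dQ$ and $\sigma(x)\ge t|x|$ bound $\|\pi\|_{TV}$ by a constant. Take $\kappa'=\kappa-\vartheta\pi$.

If $k=1$ and $\tau=0$, we may assume by symmetry that $D\subset[0,\infty)$. If $D=\{0\}$, then $I\equiv0$ and there is nothing to prove. Otherwise fix $t>0$ in $D$. The inequalities $\mathfrak h(x)\ge tx^+-L(t)$ and $\sigma(x)\ge tx^+$ bound the mass of $\pi^+$. By Lemma 7, subtracting a positive measure cannot increase $I$. So we may take
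$$\kappa'=\kappa-\vartheta\pi^+=(\kappa-\vartheta\pi)-\vartheta\pi^- .$$

**Step 2: a cost for large marks.** Fix a small $\epsilon\in(0,1/2)$ and put
$$\sigma_\epsilon(y)=\min_{y'}\{\sigma(y')+|y-y'|/\epsilon\},\qquad q=(1-\epsilon)\sigma_\epsilon.\tag{9}$$
The minimum exists by lower semicontinuity and coercivity. The function $\sigma_\epsilon$ is finite, nonnegative and sublinear. A linear form lies below it exactly when it lies below both $\sigma$ and $|\cdot|/\epsilon$. Hence $q$ is the support function of
$$E=(1-\epsilon)\big(\bar D\cap\{|t|\le1/\epsilon\}\big).$$
If $\tau>0$, then $E$ is a compact subset of $\operatorname{int}D$. If $k=1$, then $E$ is an interval with endpoints in $D_0$. In both cases $e^q$ is bounded by a gauge. Choose $M$ such that
$$Q(|y|=M)=0,\qquad\int_{|y|>M}e^q\,dQ\le\epsilon .$$

**Step 3: smoothing the small marks.** Let $\alpha_n$ be the part of $\mu_n$ coming from marks with $|Y_i|\le M$. It is bounded in total variation, by (4) with $\phi=1_S(u)$.

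Let $A_s$ be the union of the dyadic cubes of side $2^{-p}$ that meet both $[0,s)$ and its complement. There are finitely many such sets, and $\lambda(A_s)\le d2^{-p}$. Also
$$|(\alpha_n-\alpha_n^{(p)})([0,s))|\le2M\,\xi_n(A_s\times\mathbb R^k).$$
For $t>0$, (4) with $\phi=t1_{A_s}(u)$ bounds the upper limit of the right side by $2M(1/\gamma+d2^{-p}e^t)/t$. Choose first $t$ and then $p$ so large that
$$\limsup_n\|\alpha_n-\alpha_n^{(p)}\|\le\epsilon .$$

**Step 4: the joint inequality.** Put $b_n=\xi_n(q1_{\{|y|>M\}})\ge0$. For any choice of $t_C\in\mathcal T$, the function
$$\phi(u,y)=\sum_C1_C(u)\big(\langle t_C,y\rangle1_{\{|y|\le M\}}+q(y)1_{\{|y|>M\}}\big)$$
is admissible, and $\Phi(\phi)\le\sum_C\lambda(C)\Lambda(t_C)+\epsilon$. So almost surely, for all such choices,
$$\limsup_n\Big[\sum_C\big(\langle t_C,\alpha_n(C)\rangle-\lambda(C)\Lambda(t_C)\big)+b_n\Big]\le1/\gamma+\epsilon .$$
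Taking all $t_C=0$ shows that $(b_n)$ is bounded. Every subsequence therefore has a further subsequence along which $b_n\to b$ and $\alpha_n^{(p)}\to\alpha$ in the finite-dimensional space of step densities. Optimizing over the $t_C$ gives
$$I(\alpha)+b\le1/\gamma+\epsilon .$$

**Step 5: the approximant.** Let $Y_i'$ be a minimizer in (9) for $y=Y_i$, and put
$$\kappa_n=\alpha+a_n^{-1}\sum_{i\le n}1\{U_{in}\in S,\ |Y_i|>M\}\,Y_i'\,\delta_{U_{in}}.$$
By (9) and the subadditivity of $\sigma$, along the further subsequence,
$$I(\kappa_n)\le I(\alpha)+\frac{b_n}{1-\epsilon}\le\frac{1/\gamma+\epsilon}{1-\epsilon}+o(1),\qquad \|\mu_n-\kappa_n\|\le\epsilon+\frac{\epsilon b_n}{1-\epsilon}+o(1).$$
By Step 1, $\mu_n$ is eventually within uniform distance $C_1\epsilon$ of $K$ along this subsequence. The constant $C_1$ depends neither on $\epsilon$ nor on the subsequence. Hence $\limsup_n\inf_{\kappa\in K}\|\mu_n-\kappa\|\le C_1\epsilon$. Let $\epsilon\downarrow0$ along a sequence. ∎

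### Part (b)

If $\tau>0$, then (7) with $A=S$ shows that $(\mu_n)$ is bounded in total variation. Banach–Alaoglu and Theorem 1(a) give $\mu_n\leadsto K$.

If $\tau=0$, use (8) with $\delta=1$ and $x_1=x_0$. It shows that $x_0+xv$ is a limit point of $\mu_n(S)$ for every $x>0$. So $\mu_n(S)$ is unbounded, which rules out weak-star relative compactness. ∎

### Part (c)

If $\tau<\infty$, then $\Gamma$ is not equicontinuous, by (8). It lies in the closure of $\{\Delta_n\}$, so this closure is not compact.

If $\tau=\infty$, then $(\Delta_n)$ is bounded by (7) and asymptotically equicontinuous by Theorem 1(c). By the Arzelà–Ascoli argument, it is relatively compact and its limit points are continuous.

It remains to show that each limit point $g$ lies in $\Gamma$. Along a further subsequence, $\mu_n\to\mu\in K$ weak-star. We have $\mu\ll\lambda$, because $\sigma=\infty$ off the origin. For bounded Borel $\psi$, Fubini's theorem gives
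$$\int_S\psi\,\Delta_n\,d\lambda=\int\Big(\int_{\{s\in S:\,u\in[0,s)\}}\psi\,d\lambda\Big)\mu_n(du).$$
The inner integral is continuous in $u$. Passing to the limit gives $g=g_\mu$ almost everywhere, and hence everywhere by continuity. ∎

### Part (d)

The upper bound is trivial for $\tau=0$ and follows from (c) for $\tau=\infty$. Let $0<\tau<\infty$.

The element of $K$ constructed in (a) is an absolutely continuous measure plus a finite sum $\sum_jy_j\delta_{u_j}$. By (Z), the $u_j$ are distinct points of $(0,1)^d$. Thus
$$\tau\sum_j|y_j|\le\sum_j\sigma(y_j)\le1/\gamma .$$
Replace each $\delta_{u_j}$ by the uniform law on $(u_j-\eta S)\cup(u_j+\eta S)$, with $\eta$ small. This changes its distribution function by at most $1/2$. Indeed, $[0,s)$ contains the first half if it contains $u_j$, and misses the second half otherwise.

By (1), the replacement does not increase $I$. We obtain an element of $\Gamma$ at an additional distance of at most $1/(2\gamma\tau)$.

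For the lower bound in model (M), let $0<x<1/(\gamma\tau)$. Then $V=e^{|\zeta|/(\gamma x)}$ has infinite mean, so $\sum_nn^{-1}P(V>\log n)=\infty$. The independent events
$$\{U_{nn}\in S,\ |\zeta_n|>\gamma x\log\log n\}$$
therefore occur infinitely often. On these events, $s_1\mapsto\Delta_n(s_1,1,\dots,1)$ has a jump of size $|Y_n|/a_n\ge x-o(1)$. Its distance from every continuous function is then at least $x/2-o(1)$. ∎

## 7. Proof of Corollary 3

Take $\psi(u,y)=W(u)(y,1)$ in Lemma 6, so that
$$F(t,s)=\int_S\big(e^{sW}L(Wt)-1\big)d\lambda .$$
Since $W$ is continuous with maximum $1$, we have $D\times\mathbb R\subset\operatorname{dom}F\subset\bar D\times\mathbb R$. Hence $F^*$ is a supremum over $\mathcal T\times\mathbb Q$. For these $(t,s)$, the function $1_SW\cdot(\langle t,y\rangle+s)$ is admissible.

By (4), all limit points of $(A_n,B_n):=\xi_n(\psi)$ lie in $\{F^*\le1/\gamma\}$. Conversely, Lemmas 5 and 6 and separability show that almost surely all points of $\{F^*<1/\gamma\}$ are limit points. These are dense in $\{F^*\le1/\gamma\}$, because $F^*$ is convex with infimum $0$.

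Applying (4) to $W1_S$ shows that $(B_n)$ is bounded. Applying it to $-sW1_S$ gives
$$s\liminf_n B_n\ge\int_S(1-e^{-sW})\,d\lambda-1/\gamma,$$
and the right side is positive for large $s$. So $r_n=A_n/B_n$ is eventually defined. Moreover, $x$ is a limit point of $(r_n)$ exactly when $F^*(bx,b)\le1/\gamma$ for some $b$.

Put $\chi(v)=\inf_tF(t,v-\langle t,x\rangle)$. This function is convex and finite, since $-1\le\chi(v)\le F(0,v)$. Its conjugate is $\chi^*(b)=F^*(bx,b)$. The minimum of $\chi^*$ is attained at any subgradient of $\chi$ at $0$, and equals $-\chi(0)=\Psi(x)$. ∎

## 8. Sharpness of the hypotheses

In both examples $d=1$, $z=0$ and $Z$ is uniform on $(-1,1)$.

**Condition (A2) cannot be dropped.** Put $\ell(u)=\log\log(e^e/|u|)$. Given $Z$, let $Y=\ell(Z)^2$ with probability $1/\ell(Z)$, and $Y=0$ otherwise. Then (A1) holds with $Q=\delta_0$, so $\tau=\infty$ and $K=\{0\}$.

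The independent events $\{U_{nn}\in S,\ Y_n\ne0\}$ have probabilities at least a constant times $1/n$. Thus $\mu_n(S)\ge\ell(h_n)^2/a_n$ infinitely often, and $(\Delta_n)$ is unbounded.

**Theorem 2(a) can fail when $k=2$ and $\tau=0$.** Let $P(T>x)=1/x$ for $x\ge1$, and let $N$ be an independent standard normal variable. Independently of $Z$, let $Y$ equal $(-T,\sqrt T\,N)$ or $(-T,T^{2/3})$ according to an independent fair coin.

Then $D=\{(t',t''):t'\ge (t'')^2/2\}$. Every atom $y=\kappa\{u\}$ of a measure $\kappa\in K$ satisfies $\sigma(y)\le1/\gamma$, so it lies in
$$\Pi=\{y:y_2^2\le2|y_1|/\gamma\}.$$

Since $\sum_nh_na_n^{-6}=\infty$, it happens infinitely often that $U_{nn}\in S$ and $Y_n$ is of the second type with $T_n>a_n^6$. The corresponding atoms $y=Y_n/a_n$ satisfy $y_2\ge a_n^3$ and $y_2^2/|y_1|\ge a_n$. Their distance from $\Pi$ therefore tends to infinity. By (6),
$$\limsup_n\inf_{\kappa\in K}\|\Delta_n-g_\kappa\|=\infty\quad\text{almost surely.}$$
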